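\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{frontmatter}

\title{Stable and unstable exact solitons of the nonlinear Schr\"odinger equation with linear and nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth periodic potential and every chemical potential in its semi-infinite gap, we construct cubic-quintic nonlinear lattices whose exact solitons are proved to be orbitally stable. Stability holds when the width of the soliton is a whole number of lattice periods. For all other widths, and in the cubic model, we prove instability, apart from possible highly degenerate positions. In particular, all the exact solitons of Belmonte-Beitia, Konotop, P\'erez-Garc\'{\i}a and Vekslerchik in nonconstant lattices are unstable, even those which pass the linear stability test. We also classify the solitons of smooth cubic lattices that are rational functions of an exponential.
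\end{abstract}

\end{frontmatter}

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation with a periodic potential and a periodic nonlinearity describes Bose-Einstein condensates in optical lattices and light beams in layered media (see the review~\cite{KMT}). The stability of its solitons has been analyzed mostly in limiting regimes, such as very narrow or very wide solitons, weak lattices, or the vicinity of a band edge~\cite{FSW,Rapti,IW}. Exact solutions are valuable because they need no small parameter.

Belmonte-Beitia, Konotop, P\'erez-Garc\'{\i}a and Vekslerchik~\cite{BKPV} found exact solitons of the cubic equation in a two-parameter family of smooth lattices. They used the similarity transformation of~\cite{BPVT}, where it is also explained how to build the transformation from two solutions of the linear problem. The method has been applied to cubic-quintic models~\cite{TS,ABC,BC}, with periodic coefficients already in~\cite{TS}, and to linear lattices with a localized nonlinearity~\cite{Zhang}. For piecewise constant coefficients, exact gap solitons were obtained in a different way by Kominis~\cite{Kominis}.

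Much less is known about the dynamics near these solutions. In~\cite{BKPV} the analytical study of stability was inconclusive, and stability regions were reported on numerical grounds. We are not aware of a later proof of nonlinear stability or instability for these solitons, or for their cubic-quintic analogues.

The goal of the present paper is to obtain exact solitons that are provably stable, in an arbitrary linear lattice and with no small parameter. The formulas for the profiles come from the known transformation. What is new is a resonance condition on the quintic coefficient, and the proof that this condition separates stability from instability (Theorem~2). At resonance the Peierls-Nabarro barrier, that is, the variation of the energy with position at fixed norm, vanishes identically. Oscillations of this barrier for flat-top states were observed numerically, in another model, in~\cite{KZ}. The cubic model is never resonant, and the solitons of~\cite{BKPV} turn out to be unstable in every nonconstant lattice of that family. We also show that smooth cubic lattices have no other solitons of the same closed form (Theorem~1).

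In Section 2 we transform the full evolution equation. Section 3 presents the exact modes and classifies the cubic ones. In Section 4 we state the main theorem and prove its stability part, and in Section 5 we prove its instability part. Section 6 applies the results to specific lattices. A lattice sum on which the stability proof rests is evaluated in the Appendix.

\section{Similarity transformation of the evolution equation}

Our model is
\begin{equation}\label{nls}
i\psi_t=-\psi_{xx}+v(x)\psi+g(x)|\psi|^2\psi+q(x)|\psi|^4\psi ,\qquad x\in\mathbb{R}.
\end{equation}
The coefficients are real, $C^\infty$ and $\pi$-periodic, $q\ge0$, and $v$ is nonconstant with least period $\pi$. The Cauchy problem is globally well posed in $H^1$. Its solutions are $C^1$ in time with values in $H^{-1}$, and they conserve the energy and the norm~\cite{Caz}.

Let $\mu$ lie below the spectrum of $-\partial_x^2+v$. By Floquet theory~\cite{MW}, the equation $-\varphi_{xx}+v\varphi=\mu\varphi$ has positive solutions with
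\[
\varphi_\pm(x+\pi)=e^{\pm\ell}\varphi_\pm(x),\qquad \ell>0,\qquad \varphi_+(0)=\varphi_-(0).
\]
They are unique up to a common factor. Following~\cite{BPVT}, we denote their Wronskian by $2\kappa=\varphi_+'\varphi_--\varphi_+\varphi_-'$ and put
\begin{equation}\label{rho}
\rho=\sqrt{\varphi_+\varphi_-},\qquad
y=\frac12\ln\frac{\varphi_+}{\varphi_-}=\kappa\int_0^x\frac{dx'}{\rho^2(x')} .
\end{equation}
Then $\rho$ is $\pi$-periodic, $y(x+\pi)=y(x)+\ell$, $\kappa>0$, and
\begin{equation}\label{ermakov}
v-\mu=\frac{\rho_{xx}}{\rho}+\frac{\kappa^2}{\rho^4}.
\end{equation}
Given a parameter $\beta\ge0$, we choose the nonlinear lattices
\begin{equation}\label{gq}
g=-\frac1{\rho^{6}},\qquad q=\frac{b}{\kappa^2\rho^8},\qquad b=\frac3{16}\tanh^2\beta .
\end{equation}

Substitute $\psi=\kappa\rho(x)e^{-i\mu t}U(y,\tau)$ with $\tau=\kappa^2t$. Since $(\rho U)_{xx}=\rho_{xx}U+\kappa^2\rho^{-3}U_{yy}$, Eq.~(\ref{nls}) becomes
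\begin{equation}\label{U}
iW(y)U_\tau=-U_{yy}+U-|U|^2U+b|U|^4U,\qquad W=\rho^4 .
\end{equation}
The map $\psi\mapsto U$ is an isomorphism of $H^1$. The lattice survives only in the positive weight $W$. Its least period is $\ell$, because a shorter one would give a shorter period of $\rho(x)$ and hence of $v$. The conserved quantities are
\[
H(U)=\int\Big(\frac{|U_y|^2+|U|^2}2-\frac{|U|^4}4+\frac{b|U|^6}6\Big)dy,\qquad
M(U)=\int W|U|^2dy .
\]
The right side of (\ref{U}) is $H'(U)$. Note that $H$ is translation invariant, whereas $M$ is not. We write $\langle f,h\rangle=\int fh\,dy$ and $(f,h)=\langle Wf,h\rangle$, and $\|\cdot\|$ is the $H^1$ norm.

\section{Localized modes in closed form}

The stationary version of (\ref{U}) has the classical soliton~\cite{PPT} $Q>0$, with
\begin{equation}\label{Q}
Q^2(y)=\frac{4\cosh\beta}{\cosh\beta+\cosh2y},
\end{equation}
and all its translates $Q_s=Q(\cdot-s)$. Thus (\ref{nls}), (\ref{gq}) has the exact solutions $\phi_s(x)e^{-i\mu t}$, where
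\begin{equation}\label{phi}
\phi_s(x)=2\kappa\rho(x)\left[\frac{\cosh\beta}{\cosh\beta+\cosh(2y(x)-2s)}\right]^{1/2},\qquad s\in\mathbb{R}.
\end{equation}
For $\beta=0$ one has $Q=\sqrt2\sech y$. The solitons of~\cite{BKPV} are the case
\begin{equation}\label{BKPV}
\beta=0,\qquad s=0,\qquad \rho=1+\alpha\cos2x,\qquad \kappa=\sqrt{-E}.
\end{equation}
For $\beta>0$ the density is the difference of two fronts a distance $\beta$ apart,
\begin{equation}\label{fronts}
Q^2=2\coth\beta\,\big[\tanh(y+\beta/2)-\tanh(y-\beta/2)\big],
\end{equation}
and we call $\beta$ the width.

One may ask whether another ansatz would give further exact solitons of the cubic model, for instance in a finite gap. We say that $\phi$ is in \emph{closed form} if $\phi(x)=A(x,e^{\gamma x})/B(x,e^{\gamma x})$, with $\gamma>0$ and a denominator that does not vanish. Here $A$ and $B$ are polynomials in the second variable whose coefficients are smooth and have a common period $T\in\pi\mathbb{N}$. For $\beta=0$ the modes (\ref{phi}) are of this type, with $\gamma=\ell/\pi$.

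\begin{quotation}
\noindent\textbf{Theorem 1.} Let $g\not\equiv0$ be any smooth real $\pi$-periodic function and let $\mu$ be any real number. Suppose that $-\phi_{xx}+(v-\mu)\phi+g\phi^3=0$ has a nonzero real solution in closed form that vanishes at $\pm\infty$. Then $\mu$ lies in the semi-infinite gap and, for a suitable normalization of $\varphi_\pm$, one has $g=-\rho^{-6}$ and $\phi=\pm\phi_s$ with $\beta=0$.
\end{quotation}

The idea is that a closed form forces the equation to pass the classical Painlev\'e test~\cite{Ince}. (See~\cite{OG} for this test applied to NLS equations with variable coefficients.) Put $F(x,c)=A(x,ce^{\gamma x})/B(x,ce^{\gamma x})$. For every integer $j$, the function $F(x,e^{\gamma jT})=\phi(x+jT)$ is a solution. At fixed $x$, the expression $-F_{xx}+(v-\mu)F+gF^3$ is therefore rational in $c$ with infinitely many zeros, so it vanishes identically. Letting $j\to\infty$ also gives $F(x,\infty)=0$. Hence $F(x,\cdot)$ has a pole whenever $\phi(x)\ne0$, which excludes only isolated $x$.

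Let $I$ be a component of $\{g\neq0\}$. On $I$ define $\rho=|g|^{-1/6}$, $X=\int\rho^{-2}dx$ and $\Phi=F/\rho$. Then
\begin{equation}\label{PII}
\Phi_{XX}=u\Phi+G\Phi^3,\qquad u=\rho^4(v-\mu)-\rho^3\rho_{xx},\qquad G=\operatorname{sign}g .
\end{equation}
Every subinterval of $I$ contains a smaller one on which the roots in $c$ of the numerator and the denominator are smooth and have constant multiplicities. To find it, maximize first the degree and then the number of distinct roots of their product. On this interval $\Phi$ has a pole $c=p(X)$ of constant order $m\ge1$.

The function $p$ is not constant, for otherwise the pole of order $3m$ in (\ref{PII}) could not cancel. Choose $X_0$ with $p'(X_0)\ne0$, and set $c=p(X_0)$ and $t=X-X_0$. We obtain a complex solution of (\ref{PII}) equal to $t^{-m}$ times a smooth nonvanishing function. Comparing orders gives $m=1$. Insert the expansions
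\[
\Phi=at^{-1}+a_0+a_1t+a_2t^2+a_3t^3+\cdots,\qquad u=u_0+u_1t+u_2t^2+\cdots .
\]
The orders $t^{-3}$, $t^{-2}$ and $t^{-1}$ give $Ga^2=2$, $a_0=0$ and $6a_1=-u_0a$. The order $t$ reads
\[
6a_3=u_2a+u_0a_1+6a_3+6a_1^2/a ,
\]
that is, $u_2=0$. Such points $X_0$ are dense, so $u$ is an affine function of $X$ on $I$.

Suppose that $I$ had a finite endpoint. There $\rho\to\infty$, while $X$ and $u$ stay bounded. But $\rho_{xx}-(v-\mu)\rho=-u\rho^{-3}$ is then a linear equation with a bounded right side, and its solutions stay bounded. Hence $I=\mathbb{R}$, and $u$, being periodic and affine, is constant. The autonomous equation (\ref{PII}) has a nonzero real localized solution only if $G=-1$ and $u=\kappa^2>0$, and that solution is $\pm\sqrt2\kappa\sech(\kappa X-s)$. Finally, $\rho e^{\pm\kappa X}$ are positive Floquet solutions with multipliers different from $1$, so $\mu$ is below the spectrum. This proves Theorem~1.

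\section{Stability of the resonant modes}

Let $\cS=\{e^{i\theta}Q_s:\theta,s\in\mathbb{R}\}$. As for the homogeneous NLS equation, we allow the phase and the position to drift. Thus $Q_s$ (or $\phi_s$) is \emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that $\|U(0)-Q_s\|<\delta$ implies $\dist(U(\tau),\cS)<\varepsilon$ for all $\tau\ge0$, with distances taken in $H^1$. Instability in this sense implies instability modulo the phase alone.

The Hessian of $H$ at $Q_s$ is given by the operators
\[
L_+=-\partial_y^2+1-3Q_s^2+5bQ_s^4,\qquad L_-=-\partial_y^2+1-Q_s^2+bQ_s^4 .
\]
By Sturm's theorem, $L_-\ge0$ and its kernel is spanned by $Q_s$. The kernel of $L_+$ is spanned by $Q_s'$, and $L_+$ has exactly one negative eigenvalue, with eigenfunction $e_s=e(\cdot-s)>0$. Each quadratic form is $\|f\|^2$ plus a weakly continuous term. Hence, if it is positive definite on a closed subspace of $H^1$, it is coercive there.

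Define
\[
N(s)=M(Q_s),\qquad\text{so that}\qquad N'(s)=-2(Q_s,Q_s').
\]
If $N'(s)=0$, the equation $L_+\chi=WQ_s$ is solvable. In this case we put $D(s)=(Q_s,\chi)$, which does not depend on the choice of $\chi$. Our main result is the following.

\begin{quotation}
\noindent\textbf{Theorem 2.} Let $v$ be any smooth potential of least period $\pi$, let $\mu$ be any point of its semi-infinite gap, and let $g$ and $q$ be given by (\ref{gq}).

\smallskip\noindent
(i) If $\beta=n\ell$ with $n=1,2,\dots$, all the solitons (\ref{phi}) are stable. Moreover, there are $\delta,C_0>0$ such that $\dist(U(0),\cS)<\delta$ implies
\[
\sup_\tau\,\dist(U(\tau),\cS)\le C_0\dist(U(0),\cS).
\]

\smallskip\noindent
(ii) For every other $\beta\ge0$, the soliton $\phi_s$ is unstable for all $s$, except possibly those with $N'(s)=N''(s)=D(s)=0$. There are at most finitely many such $s$ in a period.

\smallskip\noindent
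(iii) If $\beta=0$, and either $\rho$ or $v$ is even and monotone on $[0,\pi/2]$, then $\phi_s$ is unstable for every $s$.
\end{quotation}

The resonance condition arises as follows. Write $W=\sum W_je^{ik_jy}$ with $k_j=2\pi j/\ell$. From (\ref{fronts}) and $\int e^{iky}\sech^2y\,dy=\pi k/\sinh(\pi k/2)$ we find
\begin{equation}\label{fourier}
N(s)=4\beta\coth\beta\;W_0+4\pi\coth\beta\sum_{j\ne0}\frac{\sin(k_j\beta/2)}{\sinh(\pi k_j/2)}\,W_je^{ik_js}.
\end{equation}
For $\beta=0$ one takes the limit, in which $\coth\beta\,\sin(k_j\beta/2)$ becomes $k_j/2$. Thus $N$ is real analytic. It is constant exactly when $\beta$ is a positive period of $W$, that is, when $\beta=n\ell$.

Assume now that $\beta=n\ell$. We must show that $L_+\ge0$ under the constraint $(Q_s,f)=0$, although we know nothing about the shape of $W$. To do so we write $W$ as an average of Dirac combs. Take $L_+$ at $s=0$ and let
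\[
m_a=\sum_{j\in\mathbb{Z}}Q(a+j\beta)\,\delta(y-a-j\beta)\in H^{-1}.
\]
In the Appendix we show that for every $a$ the equation $L_+\chi_a=m_a$ has a solution in $H^1$, and that
\begin{equation}\label{comb}
\langle m_a,\chi_a\rangle\le-\coth^2\beta<0 .
\end{equation}

Suppose that $f\in H^1$ is real and $\langle m_a,f\rangle=0$. Then $\langle L_+f,f\rangle\ge0$, since otherwise $L_+$ would be negative definite on the plane spanned by $f$ and $\chi_a$. If $\langle L_+f,f\rangle=0$, then $f$ minimizes the form under the constraint, so $L_+f=c\,m_a$. Pairing with $\chi_a$ gives $c=0$, and $f$ is a multiple of $Q'$.

Since $W$ has period $\beta$,
\[
\int W(y+s)Q(y)f(y)\,dy=\int_0^\beta W(a+s)\,\langle m_a,f\rangle\,da .
\]
If the left side vanishes, then the continuous function $a\mapsto\langle m_a,f\rangle$ has a zero, because $W>0$. The previous paragraph then applies. Translating by $s$, we conclude that
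\begin{equation}\label{coer}
\langle L_+f,f\rangle\ge c\|f\|^2\qquad\text{if}\quad (Q_s,f)=\langle Q_s',f\rangle=0 .
\end{equation}
The constant $c>0$ can be taken independent of $s$, since $W(\cdot+s)Q$ is continuous and periodic in $s$. By splitting off a multiple of $Q_s$, it follows that for large $K$ the form $\langle L_+f,f\rangle+K(Q_s,f)^2$ is uniformly coercive under the single condition $\langle Q_s',f\rangle=0$.

The rest is the standard Lyapunov argument~\cite{Wei,GSS}. By the implicit function theorem, every $U$ near $\cS$ can be written as
\begin{equation}\label{mod}
U=e^{i\theta}(Q_s+\eta),\qquad \eta=f+ih,\qquad \langle f,Q_s'\rangle=\langle h,Q_s\rangle=0 .
\end{equation}
Here $s$ depends smoothly on $U$, and $\|\eta\|$ is comparable to $\dist(U,\cS)$. Then
\begin{align*}
H(U)-H(Q)&=\tfrac12\langle L_+f,f\rangle+\tfrac12\langle L_-h,h\rangle+O(\|\eta\|^3),\\
M(U)-N(s)&=2(Q_s,f)+O(\|\eta\|^2).
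\end{align*}
As $N$ is constant, the functional $H(U)-H(Q)+K(M(U)-N)^2$ is conserved. Near $\cS$ it lies between two positive multiples of $\dist(U,\cS)^2$. Continuity in $\tau$ now gives part (i).

\section{Instability of the nonresonant modes}

In this section $N$ is analytic and nonconstant. We fix a soliton and shift the origin so that it is $Q=Q_0$. We assume that it is stable and seek a contradiction.

For a solution starting near $Q$, the parameter $s(\tau)$ of (\ref{mod}) is continuous, and conservation of $M$ keeps $N(s(\tau))$ close to $N(0)$. Since $s=0$ is an isolated root of $N(s)=N(0)$, the value $s(\tau)$ stays small. So solutions starting close enough to $Q$ stay as close as we wish to the circle $\{e^{i\theta}Q\}$.

The cause of the instability is that \emph{$Q$ is not a local minimum of $H$ at fixed $M$}. Indeed, for small $s\neq0$ we have $N(s)\ne N(0)$ and $(Q_s,e_s)>0$. Hence there is a small $a\ne0$ with $M(Q_s+ae_s)=N(0)$, and
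\begin{equation}\label{lower}
H(Q_s+ae_s)=H(Q)+\tfrac12a^2\langle L_+e,e\rangle+O(a^3)<H(Q).
\end{equation}
This loss of energy can be of high order in $s$, so it need not produce a growing eigenmode. We use the method of~\cite{GSS} in the form developed for degenerate problems by Ohta~\cite{Ohta} and Maeda~\cite{Maeda}; see also~\cite{CP}. Those works deal with one degenerate direction, while here there may be two.

\subsection{Reduction to finitely many coordinates}

Consider the form $\langle L_+f,f\rangle$ on real $f$ with $(Q,f)=0$, relative to the inner product $(\cdot,\cdot)$. Its essential spectrum is bounded below by a positive number. Let $\nu_1\le\dots\le\nu_d\le0$ be its nonpositive eigenvalues, with orthonormal eigenfunctions $\zeta_k$:
\begin{equation}\label{zeta}
L_+\zeta_k=\nu_kW\zeta_k+c_kWQ,\qquad (Q,\zeta_k)=0 .
\end{equation}
The form is nonpositive on the plane spanned by $e$ and $Q'$, positive on the orthogonal complement of that plane, and nonnegative on the orthogonal complement of $e$. Therefore $d=1$ or $d=2$, and at most one $\nu_k$ is negative. Moreover, $L_+$ is coercive on the space $Y$ defined by $(Q,f)=(\zeta_k,f)=0$, $k\le d$.

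For small $z\in\mathbb{R}^d$ we look for a real function $\Psi=\Psi_z$ and numbers $\omega$, $a_k$ such that
\begin{equation}\label{LS}
M(\Psi)=N(0),\qquad (\Psi,\zeta_k)=z_k,\qquad H'(\Psi)+\omega W\Psi=\sum_ka_kW\zeta_k .
\end{equation}
Coercivity on $Y$ makes the linearization of this system at $\Psi=Q$, $\omega=a_k=0$ invertible. The implicit function theorem gives a solution analytic in $z$, and (\ref{zeta}) shows that $\partial_k\Psi=\zeta_k$ at $z=0$. Put
\[
V(z)=H(\Psi_z)-H(Q).
\]
Since $(\Psi,\partial_k\Psi)=0$, we have $a_k=\partial_kV$. Also $V=\frac12\sum\nu_kz_k^2+O(|z|^3)$.

Let $U$ be near the circle, with $M(U)=N(0)$. Choose $\theta$ so that $(e^{-i\theta}U,Q)>0$, and set $z_k=\operatorname{Re}(e^{-i\theta}U,\zeta_k)$. Then
\[
U=e^{i\theta}(\Psi_z+\eta),\qquad \eta=f+ih,\qquad (h,Q)=(f,\zeta_k)=0 .
\]
The condition on $M$ gives $(\Psi,f)=O(\|\eta\|^2)$, and so $(Q,f)=O(|z|\,\|\eta\|+\|\eta\|^2)$. Expand $H+\omega M/2$ about $\Psi_z$. The linear term vanishes by (\ref{LS}), and the quadratic term is coercive for small $z$ and $\eta$. Hence
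\begin{equation}\label{energy}
H(U)-H(Q)\ge V(z)+c\|\eta\|^2 .
\end{equation}

If $U$ solves (\ref{U}), then $\theta$ and $z$ are $C^1$ in $\tau$, and in $H^{-1}$
\begin{align}
-W\dot h&=H'(\Psi)+\dot\theta W(\Psi+f)+L_+^zf+O(\|\eta\|^2),\label{re}\\
W(\dot\Psi+\dot f)&=\dot\theta Wh+L_-^zh+O(\|\eta\|^2),\label{im}
\end{align}
where $L_\pm^z$ are the operators $L_\pm$ with $\Psi_z$ in place of $Q$. Pairing (\ref{re}) with $Q$ and using (\ref{LS}) gives $\dot\theta-\omega=O(\|\eta\|)$. Pairing (\ref{im}) with $\zeta_k$ then gives $\dot z=O(\|\eta\|)$. Pairing (\ref{re}) with $\partial_k\Psi$ gives
\[
-(\dot h,\partial_k\Psi)=\partial_kV+(\dot\theta-\omega)(f,\partial_k\Psi)+\langle f,(L_+^z+\omega W)\partial_k\Psi\rangle+O(\|\eta\|^2).
\]
Differentiating (\ref{LS}) shows that $(L_+^z+\omega W)\partial_k\Psi$ is a combination of $W\Psi$ and the $W\zeta_l$ with bounded coefficients. So both middle terms are $O(\|\eta\|^2)$. Consequently, for any fixed smooth vector field $\xi(z)$,
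\begin{equation}\label{virial}
\frac{d}{d\tau}(h,\xi\cdot\nabla\Psi)=-\xi\cdot\nabla V+O(\|\eta\|^2).
\end{equation}

Suppose that, near $z=0$, we can find $\xi$ and a set $\Omega$ which is open and closed in $\{V<0\}$, has $0$ in its closure, and satisfies
\begin{equation}\label{chetaev}
-\xi\cdot\nabla V\ge c\,\frac{|V|}{|z|}\qquad\text{on }\Omega ,\qquad c>0.
\end{equation}
Take $U(0)=\Psi_{z^0}$ with $z^0\in\Omega$ small. By the assumed stability, $z$ and $\eta$ stay small. By (\ref{energy}), $V(z)\le V(z^0)<0$ and $\|\eta\|^2=O(|V(z)|)$ at all times. In particular $z$ stays in $\Omega$. Since $|z|$ is small, (\ref{chetaev}) shows that the right side of (\ref{virial}) is at least $|V(z)|\ge|V(z^0)|$. The bounded quantity $(h,\xi\cdot\nabla\Psi)$ would then grow linearly, which is the desired contradiction.

\subsection{Construction of the vector field}

It remains to verify (\ref{chetaev}). There are three cases.

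\emph{Case $d=1$.} By (\ref{lower}) and (\ref{energy}), the analytic function $V$ takes negative values arbitrarily near $0$. After a change of the sign of $z$ if necessary, $V=-cz^k(1+O(z))$ with $c>0$. Take $\Omega=\{z>0\}$ and $\xi=\partial_z$.

\emph{Case $d=2$, $\nu_1<0=\nu_2$.} The Morse lemma with a parameter gives coordinates $\lambda$ and $\sigma=z_2$ in which $V=-\lambda^2+r(\sigma)$, with $r(0)=0$. We claim that $r\ge0$. Decompose $\Psi_z=Q_s+f$ as in (\ref{mod}) and put $a(z)=\langle f,e_s\rangle$. If $a(z)=0$, then $f$ is orthogonal to both $e_s$ and $Q_s'$, and so $V(z)\ge0$. Now $\partial_1a(0)=\langle\zeta_1,e\rangle\ne0$, because $\langle L_+\zeta_1,\zeta_1\rangle<0$. Thus for each small $z_2$ there is a small $z_1$ with $a(z)=0$, which proves the claim. Take $\Omega=\{\lambda>\sqrt{r(\sigma)}\}$ and $\xi=\partial_\lambda$. There $-\partial_\lambda V=2\lambda\ge2|V|/\lambda$.

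\emph{Case $d=2$, $\nu_1=\nu_2=0$.} Since $\ker L_+$ is one-dimensional, (\ref{zeta}) shows that the plane of the $\zeta_k$ is spanned by $Q'$ and a solution $\chi$ of $L_+\chi=WQ$. Hence $N'(0)=D(0)=0$, and in part (ii) we may assume that $N''(0)\neq0$.

This plane is the kernel of the Hessian of $H$ on the manifold $M=N(0)$. The cubic part $V_3$ of $V$ can therefore be computed on any smooth surface in that manifold which is tangent to the plane, because second-order changes of the surface alter $H$ only at fourth order. We use the surface
\[
(Q+\lambda\chi+ae)(\cdot-\sigma),
\]
where $a=a(\lambda,\sigma)$ is fixed by $M=N(0)$. Then $a=O(\lambda^2+\sigma^2)$ and $a(0,\sigma)(Q,e)=-\frac14N''(0)\sigma^2+O(\sigma^3)$. By translation invariance, the value of $H-H(Q)$ on the surface is $\lambda a\,(Q,e)+\mathrm{const}\cdot\lambda^3$, up to terms of fourth order. So, in linear coordinates $(\lambda,\sigma)$ on the $z$-plane,
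\[
V_3=\lambda\big(-\tfrac14N''(0)\sigma^2+b_1\lambda\sigma+b_2\lambda^2\big)
\]
with some constants $b_1,b_2$.

Apply the implicit function theorem to the analytic function $\sigma^{-3}V(\sigma t,\sigma)$ at $t=\sigma=0$. It shows that $V$ vanishes on an analytic curve $\lambda=O(\sigma^2)$. After this curve is straightened, $V$ is $\lambda$ times an analytic function which vanishes to second order at the origin and has a nonzero second $\sigma$-derivative there. The Morse lemma with a parameter, and a change of the sign of $\lambda$ if needed, give analytic coordinates in which
\[
V=\lambda\big(\sigma^2+r(\lambda)\big),\qquad r(0)=0 .
\]
For small $\lambda<0$, analyticity leaves two possibilities.

\begin{quotation}
\noindent (a) $r\ge0$ and $\lambda r'\ge0$. Take $\Omega=\{\lambda<0,\ V<0\}$ and $\xi=-\partial_\lambda$. Then $\partial_\lambda V\ge\sigma^2+r=|V|/|\lambda|$.

\smallskip\noindent
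(b) $r<0$. Take $\Omega=\{\lambda<0,\ \sigma>\sqrt{-r}\}$ and $\xi=\partial_\sigma$. Then $-\partial_\sigma V=2|\lambda|\sigma\ge2|V|/\sigma$.
\end{quotation}

In every case (\ref{chetaev}) holds. Since $N'$ has finitely many zeros in a period, part (ii) is proved.

\subsection{Cubic lattices with one well per period}

We return to the original origin of $y$ and take $\beta=0$. Differentiating (\ref{ermakov}) shows that $w=\rho_x/\rho$ satisfies
\[
w_{yy}-4w=\kappa^{-2}\rho^4v_x .
\]
If $v$ is even, so is $\rho$, and $w$ vanishes at $x=0$ and $x=\pi/2$. If $v$ is also monotone between these points, the maximum principle shows that $\rho$ is monotone there. Under either hypothesis of (iii), therefore, $W$ is even, nonconstant and monotone on $[0,\ell/2]$.

The even function $\Pi(y)=2\sum_j\sech^2(y+j\ell)$ is elliptic, with periods $\ell$ and $i\pi$ and one double pole per cell. So $\Pi'$ has exactly three zeros per cell, and by symmetry they are $0$, $\ell/2$ and $(\ell+i\pi)/2$. Thus $\Pi'\ne0$ on $(0,\ell/2)$. From $N(s)=\int_0^\ell W(y)\Pi(y-s)\,dy$ we obtain
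\[
N'(s)=\int_0^{\ell/2}W'(y)\,\big[\Pi(y-s)-\Pi(y+s)\big]dy .
\]
For $0<y,s<\ell/2$ the bracket has one strict sign, because $|y-s|<\dist(y+s,\ell\mathbb{Z})$. Hence the only critical points of the even function $N$ are $s=0$ and $s=\ell/2$, modulo $\ell$. At these points
\[
N''(s)=-2\int_0^{\ell/2}W'(y)\,\Pi'(y+s)\,dy\neq0 .
\]
So no exceptional point exists, and the proof of Theorem~2 is complete.

\section{Applications and concluding remarks}

Consider first the lattices (\ref{BKPV}). By part (iii), the solitons of~\cite{BKPV} are unstable for all $E<0$ and all $0<|\alpha|<1$. This includes the regions reported there as stable.

For weak lattices no eigenvalue computation can detect this instability. When $W\equiv1$ one has $\chi=-(Q+yQ')/2$ and $D=-1$. Since $L_+$ is invertible on even functions, $D(0)<0$ for all small $|\alpha|$, uniformly in $E$. The argument following (\ref{comb}) then gives $L_+\ge0$ under the constraint $(Q,f)=0$. An eigenmode, $\Lambda Wf=L_-h$ and $\Lambda Wh=-L_+f$ with $\Lambda\neq0$, obeys this constraint and satisfies
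\[
\operatorname{Re}\Lambda\,\big(\langle L_+f,\bar f\rangle+\langle L_-h,\bar h\rangle\big)=0 .
\]
If $\operatorname{Re}\Lambda\ne0$, then $L_-h=0$, and so $f=h=0$. These solitons are thus spectrally stable and nonlinearly unstable. The instability is driven by the variation of $N$, which by (\ref{fourier}) contains the factor $1/\sinh(\pi^2/\ell)$. This suggests why simulations over finite times need not reveal it.

The same linear and cubic lattices carry stable exact solitons once a quintic term is added. For them $\ell=\pi\sqrt{-E}\,(1-\alpha^2)^{-3/2}$, and part (i) applies to
\[
q(x)=\frac{3\tanh^2(n\ell)}{16\,|E|\,(1+\alpha\cos2x)^8},\qquad n=1,2,\dots
\]
The solitons are given by (\ref{phi}) with $\beta=n\ell$. On them the ratio of the quintic term to the cubic term is $bQ^2<\frac34\tanh^2(n\ell)$. Near the band edge, where $\ell\to0$, a relatively weak quintic correction is therefore enough.

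The linear lattice itself does not have to be designed. For the monochromatic potential $v=v_0\cos2x$, of any depth $v_0\neq0$, the functions $\varphi_\pm$ are Mathieu functions. For each $\mu$ in the semi-infinite gap, part (i) gives a sequence of nonlinear lattices with stable exact solitons. By Theorem~1 and part (iii), no smooth $\pi$-periodic cubic lattice added to this potential has a stable soliton in closed form.

To conclude, a width equal to a whole number of periods makes the exact soliton stable in every linear lattice, and for every other width the family $\cS$ is unstable. We have not decided the stability of the individual solitons with $N'=N''=D=0$, should such points occur in lattices not covered by part (iii).

\appendix

\section{Evaluation of the lattice sum}

Here we prove (\ref{comb}). Put $C=\cosh\beta$, $S=\sinh\beta$ and $k_\pm=(C\pm1)/2$. Put also
\[
y_j=a+j\beta,\qquad t_j=y_j-\beta/2,\qquad p_j=\sech^2t_j,\qquad P_j=p_j\coth\beta .
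\]
Differentiating (\ref{fronts}) gives $(QQ')(y_j)=P_{j+1}-P_j$. The sum over $j$ telescopes, so $\langle m_a,Q'\rangle=0$. Hence $\chi_a$ exists, and $\langle m_a,\chi_a\rangle$ is independent of the choice of $\chi_a$ and continuous in $a$. We may therefore assume that no $y_j$ is zero.

By (\ref{Q}), $Q'^2=4C\sinh^22y\,(C+\cosh2y)^{-3}$. Partial fractions in $\cosh 2y$ show that
\[
J(y)=\sinh2y+6Cy-4k_+^3\coth y-4k_-^3\tanh y
\]
satisfies $J'=8C/Q'^2$. Thus $Z=Q'J/(8C)$ is a smooth solution of $L_+Z=0$, with $Q'Z'-Q''Z=1$ and $Z=O(e^{|y|})$. Choose numbers $A_j$ with $A_{j+1}-A_j=(QZ)(y_j)$, and define
\[
\chi_a=A_jQ'-P_jZ\qquad\text{on }(y_{j-1},y_j).
\]
This function is continuous, and its derivative jumps by $-Q(y_j)$ at $y_j$. It decays exponentially, since $A_j=O(1+|j|)$ and $P_j=O(e^{-2|y_j|})$. So it solves $L_+\chi_a=m_a$. Summing by parts twice,
\begin{align}
\langle m_a,\chi_a\rangle&=\sum_j\big[A_j(P_{j+1}-P_j)-P_j(QZ)(y_j)\big]
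=-\sum_j(P_j+P_{j+1})(QZ)(y_j)\nonumber\\
&=-\frac1{8C}\sum_jJ(y_j)\,(P_{j+1}^2-P_j^2)
=\frac{\coth^2\beta}{8C}\sum_jp_j^2\,\Delta J(t_j),\label{sum}
\end{align}
where $\Delta F(t)=F(t+\beta/2)-F(t-\beta/2)$.

With $p=\sech^2t$ one has
\[
\Delta\sinh2t=2S\Big(\frac2p-1\Big),\qquad
\Delta\coth t=-\frac{Sp}{1-k_+p},\qquad
\Delta\tanh t=\frac{Sp}{1+k_-p}.
\]
The last two formulas give
\begin{align*}
k_+^2p^2\,\Delta\coth t&=\Delta\coth t+Sp\,(1+k_+p),\\
k_-^2p^2\,\Delta\tanh t&=\Delta\tanh t-Sp\,(1-k_-p).
\end{align*}
Since $k_+-k_-=1$ and $k_+^2+k_-^2=(C^2+1)/2$, the terms linear in $p$ cancel in $p^2\Delta J$, and
\[
p^2\Delta J=-2Rp^2-4k_+\Delta\coth t-4k_-\Delta\tanh t,\qquad R=S(C^2+2)-3C\beta .
\]
The sums of $\Delta\coth t$ and of $\Delta\tanh t$ over the points $t_j$ telescope, and each equals $2$. As $k_++k_-=C$, Eq.~(\ref{sum}) becomes
\[
\langle m_a,\chi_a\rangle=-\coth^2\beta\,\Big[1+\frac{R}{4C}\sum_j\sech^4t_j\Big].
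\]
Finally, $R/C$ vanishes at $\beta=0$ and has derivative $2(C-1/C)^2\ge0$. Hence $R\ge0$, which proves (\ref{comb}).

\begin{thebibliography}{99}

\bibitem{KMT} Y. V. Kartashov, B. A. Malomed, and L. Torner, Solitons in nonlinear lattices, Rev. Mod. Phys., {\bf 83}, 247 (2011).

\bibitem{FSW} G. Fibich, Y. Sivan, and M. I. Weinstein, Bound states of nonlinear Schr\"odinger equations with a periodic nonlinear microstructure, Physica D, {\bf 217}, 31 (2006).

\bibitem{Rapti} Z. Rapti, P. G. Kevrekidis, V. V. Konotop, and C. K. R. T. Jones, Solitary waves under the competition of linear and nonlinear periodic potentials, arXiv:0707.1162.

\bibitem{IW} B. Ilan and M. I. Weinstein, Band-edge solitons, nonlinear Schr\"odinger/Gross-Pitaevskii equations and effective media, arXiv:1002.1986.

\bibitem{BKPV} J. Belmonte-Beitia, V. V. Konotop, V. M. P\'erez-Garc\'{\i}a, and V. E. Vekslerchik, Localized and periodic exact solutions to the nonlinear Schr\"odinger equation with spatially modulated parameters: Linear and nonlinear lattices, arXiv:0804.2399.

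\bibitem{BPVT} J. Belmonte-Beitia, V. M. P\'erez-Garc\'{\i}a, V. Vekslerchik, and P. J. Torres, Lie symmetries and solitons in nonlinear systems with spatially inhomogeneous nonlinearities, Phys. Rev. Lett., {\bf 98}, 064102 (2007).

\bibitem{TS} X.-Y. Tang and P. K. Shukla, Solution of the one-dimensional spatially inhomogeneous cubic-quintic nonlinear Schr\"odinger equation with an external potential, Phys. Rev. A, {\bf 76}, 013612 (2007).

\bibitem{ABC} A. T. Avelar, D. Bazeia, and W. B. Cardoso, Solitons with cubic and quintic nonlinearities modulated in space and time, arXiv:0811.1910.

\bibitem{BC} J. Belmonte-Beitia and J. Cuevas, Solitons for the cubic-quintic nonlinear Schr\"odinger equation with time- and space-modulated coefficients, J. Phys. A, {\bf 42}, 165201 (2009).

\bibitem{Zhang} J.-F. Zhang, Y.-S. Li, J. Meng, L. Wu, and B. A. Malomed, Matter-wave solitons and finite-amplitude Bloch waves in optical lattices with a spatially modulated nonlinearity, arXiv:1006.3839.

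\bibitem{Kominis} Y. Kominis, Analytical solitary wave solutions of the nonlinear Kronig-Penney model in photonic structures, Phys. Rev. E, {\bf 73}, 066619 (2006).

\bibitem{KZ} Y. V. Kartashov and D. A. Zezyulin, Enhanced mobility of quantum droplets in periodic lattices, arXiv:2404.03573.

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations}, American Mathematical Society, Providence (2003).

\bibitem{MW} W. Magnus and S. Winkler, {\em Hill's Equation}, Dover, New York (1979).

\bibitem{PPT} Kh. I. Pushkarov, D. I. Pushkarov, and I. V. Tomov, Self-action of light beams in nonlinear media: soliton solutions, Opt. Quantum Electron., {\bf 11}, 471 (1979).

\bibitem{Ince} E. L. Ince, {\em Ordinary Differential Equations}, Dover, New York (1956), Chapter XIV.

\bibitem{OG} C. \"Ozemir and F. G\"ung\"or, On integrability of variable coefficient nonlinear Schr\"odinger equations, arXiv:1004.0852.

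\bibitem{Wei} M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, Comm. Pure Appl. Math., {\bf 39}, 51 (1986).

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, J. Funct. Anal., {\bf 74}, 160 (1987).

\bibitem{Ohta} M. Ohta, Instability of bound states for abstract nonlinear Schr\"odinger equations, arXiv:1010.1511.

\bibitem{Maeda} M. Maeda, Stability of bound states of Hamiltonian PDEs in the degenerate cases, arXiv:1107.3629.

\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, Comm. Pure Appl. Math., {\bf 56}, 1565 (2003).

\end{thebibliography}
\end{document}
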